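\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bo}{\mathbf 0}

\begin{document}

\title[Finiteness theorems for quadratic polynomials]{Finiteness theorems for quadratic polynomials in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finiteness theorems for universal and for regular quadratic polynomials, with no restriction on the number of variables or on the conductor. A positive integral quadratic polynomial is universal once it represents the nonnegative integers up to $C_\epsilon(1+\delta)^{1+\epsilon}$, where $\delta$ is the difference between its integral and real minima; the exponent $1$ is best possible. Regularity is decided on an interval whose length is an absolute constant times the fourth successive minimum. After scaling and removal of redundant variables, the regular polynomials in three or more variables consist of finitely many classes and finitely many one-parameter families.
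\end{abstract}

\maketitle

\section{Introduction}

A polynomial $f(\bx)=f(x_1,\ldots,x_n)$ {\em represents} the numbers that it takes as values on $\z^n$, and it is {\em integral} if these are all integers. In this paper a quadratic polynomial has rational coefficients and a positive definite quadratic part $Q$, unless we say otherwise. It can therefore be written as
$$f(\bx)=Q(\bx+\bv)+c_f, \qquad \bv\in\q^n,$$
where $c_f$ is its least value on $\mathbb R^n$. Its least value $m_f$ on $\z^n$ is its {\em minimum}, and $f$ is {\em positive} if $m_f\geq0$. We call
$$\delta_f=m_f-c_f$$
the {\em depth} of $f$. This is the squared distance from $\bv$ to $\z^n$, so quadratic forms have depth $0$. The order of $\bv$ modulo $\z^n$ is the {\em conductor}. Two polynomials are {\em equivalent} if they differ by an affine automorphism of $\z^n$.

Chan and Oh \cite{co} proved two finiteness theorems for quadratic polynomials in three variables, one on universality and one on regularity. Beyond three variables there are infinitely many polynomials with either property. Our purpose is to find what remains finite there.

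A positive integral polynomial is {\em universal} if every nonnegative integer is one of its values. For quadratic forms it is enough to check the integers up to $290$, by the theorem of Bhargava and Hanke \cite{bh}. More generally, every set of positive integers has a finite subset on which its representability by a form can be tested; see \cite{kko}. Bosma and Kane \cite{bk} showed that these statements fail for quadratic polynomials. Finite criteria have since been known for polynomials of special shapes: sums of triangular numbers with bounded cross terms \cite{bk}, sums of generalized $m$-gonal numbers \cite{kl, kp1}, for which the bound is linear in $m$, and mixed sums of polygonal numbers \cite{ky}. In Section \ref{universal} we show that for an arbitrary polynomial the length of the test is governed by the depth alone.

\begin{thm} \label{thm290}
For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. A positive integral quadratic polynomial $f$, in any number of variables, is universal if and only if it represents every nonnegative integer up to $C_\epsilon(1+\delta_f)^{1+\epsilon}$.
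\end{thm}

The exponent cannot be taken smaller than $1$; see Example \ref{sharp}. For an arbitrary set of integers, a finite test exists as soon as either the number of variables or the depth is bounded.

\begin{thm} \label{thmS}
Let $S$ be a set of nonnegative integers and $k$ a positive integer. There is a finite subset $S_0$ of $S$ with the following property. Let $f$ be a positive integral quadratic polynomial which has at most $k$ variables, or which satisfies $c_f\geq-k$. If $f$ represents every element of $S_0$, then it represents every element of $S$.
\end{thm}

An integer $a$ is {\em locally represented} by $f$ if $a\geq c_f$ and $f(\bx)=a$ is soluble in $\z_p$ for every prime $p$. If such an integer is not represented, it is an {\em exception} of $f$. An integral polynomial without exceptions is {\em regular}. After subtracting a constant and scaling, we may suppose that $f$ has minimum $0$ and is {\em primitive}, meaning that the differences of its values have greatest common divisor $1$.

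Watson \cite{w1, w2} proved that there are only finitely many classes of primitive regular ternary forms. Chan and Oh \cite{co} proved the analogue for ternary triangular forms, and Chan and Ricci \cite{cr} for ternary polynomials of a fixed conductor. In four variables Earnest \cite{e2} found infinitely many regular forms. Chan, Earnest and Oh \cite{ceo} recovered finiteness for forms satisfying a strong minimality condition, which excludes the infinite families. M.~Kim and Oh \cite{ko} then showed that every regular form has a subform of bounded rank with the same values. Classifications in higher rank are known for diagonal forms \cite{k1}, for triangular forms \cite{k2}, and for $m$-gonal forms with $m$ large \cite{kp2}. The papers on triangular and polygonal forms disregard exceptions below the minimum, and part (2) of the next theorem deals with that convention.

Let $\mu_1\leq\cdots\leq\mu_n$ be the successive minima of $Q$. Put $\mu_f=\mu_4$ if $n\geq4$, and $\mu_f=\mu_3$ if $n=3$. The following test is proved in Section \ref{regular}.

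\begin{thm} \label{thmtest}
Let $f$ be a primitive integral quadratic polynomial in $n\geq3$ variables with minimum $0$.
\begin{enumerate}
\item[(1)] There is an absolute constant $C$ such that $f$ is regular if and only if it has no exception $a\leq c_f+C\mu_f$.
\item[(2)] If $f$ has a positive exception, then the least one is at most $C_n\mu_f$, and also at most $C_\epsilon(\mu_f+\delta_f)^{1+\epsilon}$ for every $\epsilon>0$. Here $C_n$ depends only on $n$, and $C_\epsilon$ only on $\epsilon$.
\end{enumerate}
\end{thm}

The order of magnitude in (1) is best possible, even for forms; see Example \ref{sharp2}.

A {\em section} of $f$ is its restriction to the lattice points of an affine subspace spanned by lattice points. If $f$ is regular and has a section with the same values, then the section is regular too, and the other variables are redundant. By a {\em geometric family} we mean a sequence of quadratic polynomials
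$$F(\bx)+q^{t}G(\bx), \qquad t=0,1,2,\ldots,$$
in $n\geq4$ variables, where $q>1$ is a prime power, the quadratic part of $F$ is positive semidefinite of rank $3$, and $G$ is a positive semidefinite form of rank $n-3$. An example is $x^2+y^2+z^2+4^tw^2$. In Section \ref{families} we prove that redundant variables and geometric families are the only reasons why Watson's theorem fails in higher rank.

\begin{thm} \label{thmfam}
There is a collection $\mathcal R$ of regular quadratic polynomials, consisting of finitely many polynomials and finitely many geometric families, with the following property. Every primitive regular quadratic polynomial with minimum $0$, in three or more variables and of any conductor, has a section which represents the same integers and is equivalent to a member of $\mathcal R$.
\end{thm}

To our knowledge this is new even for quadratic forms, where it has the following consequence.

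\begin{cor} \label{quaternary}
Up to equivalence, the primitive regular quaternary quadratic forms consist of finitely many forms and finitely many geometric families. In particular, the number of their classes with discriminant at most $X$ has order of magnitude $\log X$.
\end{cor}

Theorem \ref{thm290} rests on the fact that a lattice of large rank contains a scaled copy of $\z^k$ whose scale is nearly as small as possible (Proposition \ref{cubic}). We deduce this from a theorem of Schmidt \cite{s} on small zeros of additive forms. The bounding of successive minima by character sums goes back to Earnest \cite{e1}, and our use of inert primes follows \cite[Lemma 2.1]{co}. The polynomials $\varphi_d$ of Section \ref{regular} are a version of Watson's transformations. The idea of dividing out squares at anisotropic primes and then applying a finite criterion is taken from the work of M.~Kim and Oh \cite{ko} on forms.

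We use the language of \cite{om}. We write $L=\z^n$, and $B$ is the bilinear form with $B(\bx,\bx)=Q(\bx)$. The set of values of $f$ on $L_p=\z_p\otimes L$ is denoted by $R_p(f)$; it is compact. The restriction of $f$ to a coset of a sublattice is regarded as a quadratic polynomial by choosing a base point and a basis. We have
\begin{equation} \label{taylor}
f(\bx+\by)=f(\bx)+\nabla_{\bx}(\by)+Q(\by), \qquad \nabla_{\bx}(\by)=2B(\bx+\bv,\by).
\end{equation}
If $f$ is integral, then taking differences shows that $2B$ and $2\nabla_{\bx}$ are integer-valued on $L$ for $\bx\in L$; in particular $\mu_1\geq\frac12$. If $f$ is positive, then for $\bx,\by\in L$,
\begin{gather}
|\nabla_{\bx}(\by)|\leq f(\bx)+Q(\by), \label{gradient}\\
Q(\bx-\by)\leq2f(\bx)+2f(\by) \quad\text{if } \bx\equiv\by \bmod 2L. \label{parity}
\end{gather}
The first inequality says that $f(\bx\pm\by)\geq0$, and the second that $f(\frac12(\bx+\by))\geq0$. By (\ref{gradient}) and reduction theory, the integral polynomials with minimum $0$ for which $n$ and $\mu_n$ are bounded lie in finitely many equivalence classes.

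\section{Universal Quadratic Polynomials} \label{universal}

We begin with the case of Theorem \ref{thmS} in which the number of variables is bounded. The usual escalation does not apply, since a polynomial can take small values at points that are far apart. Inequality (\ref{parity}) limits the number of such points.

\begin{prop} \label{boundedn}
Let $S$ be a set of nonnegative integers and $k$ a positive integer. There is a finite set $S_0\subseteq S$ such that every positive integral quadratic polynomial in at most $k$ variables which represents $S_0$ also represents $S$.
\end{prop}
\begin{proof}
Suppose not. Then there are positive integral quadratic polynomials $f_1,f_2,\ldots$, all in the same number $n$ of variables, such that none of them represents all of $S$, while each $a\in S$ is equal to $f_j(\bx_j(a))$ for some $\bx_j(a)\in\z^n$ when $j$ is large. Let $Q_j$ be the quadratic part of $f_j$.

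Passing to a diagonal subsequence, we may assume that for each $a$ the class of $\bx_j(a)$ modulo $2$ is eventually constant. These classes divide $S$ into at most $2^n$ parts. If $a$ and $b$ are in the same part, then by (\ref{parity}) the half-integer $Q_j(\bx_j(a)-\bx_j(b))$ is at most $2a+2b$ for large $j$. After a second diagonal argument, each of these numbers is eventually constant.

Fix a part $S'$ and an element $a_0\in S'$, and put $\bu_j(a)=\bx_j(a)-\bx_j(a_0)$. For a finite set $T\subseteq S'$, let $M_j(T)$ be the lattice generated by the $\bu_j(b)$ with $b\in T$. The Gram matrix of these generators is eventually constant, and hence so are the rank of $M_j(T)$ and the determinant of $2B$ on it. The rank is at most $n$ and the determinant is a positive integer. Choose $T$ so that the eventual rank is maximal and, subject to this, the eventual determinant is minimal. Then for every $a\in S'$ we have $\bu_j(a)\in M_j(T)$ for all large $j$.

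There is a $j_0$ such that the possibly degenerate polynomial
\begin{align*}
g(\by)&=f_j\Big(\bx_j(a_0)+\sum_{b\in T}y_b\bu_j(b)\Big)\\
&=a_0+\sum_{b\in T}y_b\big(b-a_0-Q_j(\bu_j(b))\big)+Q_j\Big(\sum_{b\in T}y_b\bu_j(b)\Big)
\end{align*}
is the same for all $j\geq j_0$. Given $a\in S'$, we see on taking $j$ large that $g$ represents $a$. Therefore $f_j$ represents the whole of $S'$ for every $j\geq j_0$. As there are only finitely many parts, $f_j$ represents $S$ for large $j$, which is a contradiction.
\end{proof}

For polynomials in many variables we need two results on small solutions. The first is Siegel's lemma \cite[Lemma 2.9.1]{bg}: if $r>s$, then $s$ linear forms in $r$ variables, with integer coefficients of absolute value at most $A\geq1$, have a common nontrivial integral zero with coordinates at most $(rA)^{s/(r-s)}$ in absolute value. The second is the quadratic case of the main theorem of \cite{s}.

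\begin{lem}[Schmidt] \label{schmidt}
For every $\epsilon>0$ there is an integer $s=s(\epsilon)$ such that for all positive integers $a_1,\ldots,a_s\leq A$ the equation
$$\sigma_1a_1x_1^2+\cdots+\sigma_sa_sx_s^2=0$$
has a solution in signs $\sigma_i=\pm1$ and integers $x_i$, not all zero, with $|x_i|\leq A^{\epsilon}$.
\end{lem}

We write $\lambda I_k$ for the lattice $\langle\lambda,\ldots,\lambda\rangle$ of rank $k$.

\begin{prop} \label{cubic}
For every $k\geq1$ and $\epsilon>0$ there is an integer $r$ with the following property. Let $L$ be a positive definite lattice on which $2B$ is integer-valued. Suppose that $L$ contains $r$ independent vectors $\be_i$ with $Q(\be_i)\leq\mu$, where $\mu\geq1$. Then $L$ contains a copy of $\lambda I_k$ for some positive integer $\lambda\ll_{k,\epsilon}\mu^{1+\epsilon}$.
\end{prop}
\begin{proof}
We prove the following by induction on $h$. For all $s\geq1$ and $0<\epsilon\leq1$ there is an $r$ such that $L$ contains an orthogonal sum $\lambda_1I_{2^h}\perp\cdots\perp\lambda_sI_{2^h}$, with positive integers $\lambda_i\ll\mu^{1+\epsilon}$. The implied constants depend on $h$, $s$ and $\epsilon$.

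For $h=0$, take $r\geq s+4s/\epsilon$. Suppose that fewer than $s$ orthogonal vectors $\bu$ with $Q(\bu)\ll\mu^{1+\epsilon}$ have been found. The integers $2B(\bu,\be_i)$ are $\ll\mu^2$. By Siegel's lemma, some nonzero combination of the $\be_i$, with coefficients $\ll\mu^{2s/(r-s)}\leq\mu^{\epsilon/2}$, is orthogonal to all these $\bu$. We take twice this combination as the next vector.

Assume the statement for $h$, and let $s_0=s(\epsilon/6)$ be as in Lemma \ref{schmidt}. Apply the statement with $ss_0$ and $\epsilon/3$, and divide the summands into $s$ groups of size $s_0$. Consider one group $\lambda_1I_{2^h}\perp\cdots\perp\lambda_{s_0}I_{2^h}$, and let $\bu_{i1},\ldots,\bu_{i2^h}$ be the standard basis of its $i$-th summand. Lemma \ref{schmidt} gives signs $\sigma_i$ and integers $x_i\ll\mu^{\epsilon/3}$ such that
$$\lambda:=\sum_{\sigma_i=1}\lambda_ix_i^2=\sum_{\sigma_i=-1}\lambda_ix_i^2>0.$$
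The $2^{h+1}$ vectors
$$\sum_{\sigma_i=1}x_i\bu_{ij}, \qquad \sum_{\sigma_i=-1}x_i\bu_{ij} \qquad (1\leq j\leq2^h)$$
are pairwise orthogonal, and $Q$ has the value $\lambda\ll\mu^{1+\epsilon}$ at each of them. Doing this in every group proves the statement for $h+1$.
\end{proof}

It follows that the values of a polynomial in many variables are essentially periodic, with a short period.

\begin{prop} \label{period}
For every $0<\epsilon\leq1$ there are constants $r$ and $C$ with the following property. Let $f$ be a positive integral quadratic polynomial in at least $r$ variables, and let $\mu\geq\max\{1,\mu_r\}$. Then there is a positive integer $\Lambda\leq C\mu^{1+\epsilon}$ such that whenever $f$ represents $a$, it represents $a+\Lambda t$ for every integer $t\geq C(a+\mu)^{\epsilon}$.
\end{prop}
\begin{proof}
Choose an even integer $k>8$ such that $\eta=8/(k-8)$ is at most $\epsilon/16$. By Proposition \ref{cubic}, for a suitable $r$ the lattice $L$ contains two orthogonal copies of $\lambda I_{4k}$ with $\lambda\ll\mu^{1+\epsilon}$. Put $\Lambda=2\lambda$. Let $a=f(\bx)$ and $A=(a+\mu)^2$.

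Let $\be_{ij}$, for $1\leq i\leq k$ and $1\leq j\leq4$, be the standard basis of one of the copies, and let
$$M=\Big\{\bu\in\z^k : \sum_{i}u_i\nabla_{\bx}(\be_{ij})=0 \text{ for } j=1,\ldots,4\Big\}.$$
If $\bu\in M$ and $\bz\in\z^4$, then the vector $\by=\sum u_iz_j\be_{ij}$ satisfies
\begin{equation} \label{tensor}
\nabla_{\bx}(\by)=0, \qquad Q(\by)=\lambda\,|\bu|^2\,|\bz|^2,
\end{equation}
where $|\cdot|$ is the Euclidean length.

By (\ref{gradient}), the integers $2\nabla_{\bx}(\be_{ij})$ are $\ll A$. So, by Siegel's lemma, every set of $k/2$ coordinates supports a nonzero vector of $M$ of length $\ll A^{\eta}$. Choose such a vector, delete a coordinate at which it is nonzero, and repeat. This gives $k/2+1$ independent vectors of $M$ of length $\ll A^\eta$. The integral points of their span form a lattice $M'\subseteq M$, which has a basis $\{\bu_i\}$ with $|\bu_i|\ll A^\eta$. Since $M'$ is a direct summand of $\z^k$ of rank greater than $k/2$, it is not totally isotropic for the dot product modulo any prime. Hence the numbers $|\bu_i|^2$ and $|\bu_i+\bu_j|^2$ have greatest common divisor $1$ or $2$.

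In the first copy take $q_1=|\bu_1|^2\ll A^{2\eta}$. In the second copy, the Chinese Remainder Theorem gives a combination $\bu$ of the basis vectors, with coefficients between $1$ and $2q_1$, such that $q_2=|\bu|^2$ is divisible neither by $4$ nor by an odd prime divisor of $q_1$. Then $\gcd(q_1,q_2)$ divides $2$, and
$$q_1q_2\ll A^{8\eta}\leq(a+\mu)^\epsilon.$$
Every even integer $2t\geq q_1q_2$ is of the form $q_1t_1+q_2t_2$ with $t_1,t_2\geq0$. Write $t_1$ and $t_2$ as sums of four squares and add the two vectors given by (\ref{tensor}). We obtain $\by\in L$ with $\nabla_{\bx}(\by)=0$ and $Q(\by)=\Lambda t$, so that $f(\bx+\by)=a+\Lambda t$.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm290}]
Let $0<\epsilon\leq1$, and let $r$ be as in Proposition \ref{period}. By Proposition \ref{boundedn}, there is a $b\geq1$ such that a positive integral quadratic polynomial in at most $r$ variables is universal if it represents $0,1,\ldots,b$.

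Suppose that $f$ takes these values at $\bx_0,\ldots,\bx_b$. If the affine span of these points has dimension at most $r$, then the corresponding section of $f$ is universal, and we are done. Otherwise, since $Q(\bx_i+\bv)\leq b+\delta_f$, the differences $\bx_i-\bx_0$ show that
$$\mu_r\leq\mu:=4(b+\delta_f).$$
Let $\Lambda\ll\mu^{1+\epsilon}$ be given by Proposition \ref{period}. If $f$ represents $0,1,\ldots,\Lambda-1$, then it represents every integer greater than
$$\Lambda+C\Lambda(\Lambda+\mu)^\epsilon\ll_\epsilon(1+\delta_f)^{1+3\epsilon}.$$
As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Let $r$ and $C$ be as in Proposition \ref{period} with $\epsilon=1$. Let $b$ be an upper bound for the finite set which Proposition \ref{boundedn} provides for $S$ and $\max\{k,r\}$ variables, and put $\mu=4(b+k)$. Choose $b'\geq b$ so that every residue class which meets $S$, to any modulus at most $C\mu^2$, meets $S\cap[0,b']$. Let $S_0$ consist of the elements of $S$ up to $b'+C^2\mu^2(b'+\mu)$.

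Only the case $c_f\geq-k$ remains. If $f$ represents $S_0$, then, as in the previous proof, either a section of $f$ in at most $r$ variables represents $S$, or $\mu_r\leq\mu$. In the second case let $\Lambda\leq C\mu^2$ be given by Proposition \ref{period}. Every element of $S$ outside $S_0$ is of the form $a+\Lambda t$ with $a\in S\cap[0,b']$ and $t\geq C(a+\mu)$, so it is represented by $f$.
\end{proof}

\begin{exam} \label{sharp}
For $m\geq1$, let $f$ be the restriction of
$$\sum_{i=0}^{2m-1}(m+i)z_i^2-m$$
to the integral points with $\sum z_i=1$. At the unit vectors it takes the values $0,1,\ldots,2m-1$. Any other point has at least three nonzero coordinates, or a coordinate of absolute value at least $2$, and there $f>2m$. Thus $\delta_f\leq m$, and $2m$ is the first nonnegative integer that $f$ does not represent.
\end{exam}

\section{Regular Quadratic Polynomials} \label{regular}

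We first collect some local facts. The following case of Hensel's lemma will be used several times:
\begin{equation} \label{hensel}
\text{if } \ord_p\beta<\ord_p\alpha, \text{ then } t\mapsto\alpha t^2+\beta t \text{ maps } \z_p \text{ onto } \beta\z_p.
\end{equation}

\begin{lem} \label{local}
Let $f$ be a primitive integral quadratic polynomial.
\begin{enumerate}
\item[(1)] $R_2(f)$ contains a residue class modulo $16$.
\item[(2)] Let $p$ be an odd prime with $R_p(f)\neq\z_p$. Then the rank $\rho_p$ of $Q$ modulo $p$ is $1$ or $2$, and there are an integer $b_p$ and a sign $\eta_p$ as follows. If $\rho_p=2$, then $R_p(f)$ contains every $a\not\equiv b_p \bmod p$. If $\rho_p=1$, it contains every $a$ with $\big(\frac{a-b_p}{p}\big)=\eta_p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On the line through two points at which $f$ has different parities, $f$ becomes $u(t)=\alpha t(t-1)/2+\beta t+u(0)$ with $\alpha\in\z$ and $\beta$ odd. Since $u'(0)+u'(1)=2\beta$, we have $\ord_2u'(t_0)\leq1$ for $t_0=0$ or $1$. Now apply (\ref{hensel}) to $u(t_0+8t)-u(t_0)=32\alpha t^2+8u'(t_0)t$.

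(2) The set $R_p(f)$ contains every residue class modulo $p$ that $f$ attains at a point where its gradient is nonzero modulo $p$. If the gradient never vanishes modulo $p$, then the linear part of $f$ is nonzero on the radical of $Q$ modulo $p$, and all classes are attained. Otherwise $f(\bx)\equiv Q(\bx-\bx_0)+b_p \bmod p$, and $\rho_p\geq1$ by primitivity. Outside its radical, a form over $\mathbb F_p$ takes the values of one square class if its rank is $1$, all nonzero values if its rank is $2$, and all values if its rank is at least $3$.
\end{proof}

The same argument shows that $R_p(f)=\z_p$ for every integral $f$, primitive or not, when $p$ is odd and $\rho_p\geq3$.

\begin{lem} \label{open}
Let $M$ be a nondegenerate $\z_p$-lattice and $j\geq0$. There is an $e$, depending only on $M$ and $j$, such that
$$Q(\bw+M)\supseteq Q(\bw)+p^e\z_p$$
for all $\bw\in\q_pM$ outside $p^jM$. If $M$ is isotropic or has rank at least $4$, then there is an $e$ for which this holds for all $\bw\in\q_pM$.
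\end{lem}
\begin{proof}
Fix a basis of $M$. There is an $s$ such that every $\bw\notin p^jM$ satisfies $\ord_p2B(\bw,\be)\leq s$ for some basis vector $\be$. Choose $i\geq0$ with $i+\ord_pQ(\be)>s$ for all basis vectors. Then (\ref{hensel}), applied to $Q(\bw+p^it\be)-Q(\bw)$, gives the first assertion with $e=i+s$.

In the second assertion the space $\q_pM$ is universal, so $Q(M)\supseteq p^{e_0}\z_p$ for some $e_0$. Take $j$ so large that $Q(p^jM)\subseteq p^{e_0}\z_p$. The inclusion then holds with $e_0$ for $\bw\in p^jM$, and the first assertion covers the remaining $\bw$.
\end{proof}

From now on, $\be_i$ is a shortest vector of $L$ outside the span of $\be_1,\ldots,\be_{i-1}$, so that $Q(\be_i)=\mu_i$. We put
$$J=L\cap(\q\be_1+\q\be_2), \qquad K=L\cap(\q\be_1+\q\be_2+\q\be_3).$$
Every $\bx\in L$ with $Q(\bx)<\mu_3$ lies in $J$.

\begin{prop} \label{third}
Let $f$ be a primitive integral quadratic polynomial in at least three variables, and let $I$ be an interval of length $\mu_3/5$. Suppose that there are $s$ cosets of $J$ on whose union $f$ represents every integer of $I$ that lies in $R_p(f)$ for all $p$. Then $\mu_3$ is bounded in terms of $s$ alone.
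\end{prop}
\begin{proof}
Put $T=\mu_3/5$ and $\epsilon=1/(100s)$, and suppose that $T$ is large. The implied constants depend only on $s$. For $i=1,2$, let $P_i$ be the product of the odd primes with $R_p(f)\neq\z_p$ and $\rho_p=i$, and let $P=P_1P_2$. The determinant of $2B$ on $\be_1,\be_2,\be_3$ is divisible by $P_1^2P_2$. Hence
\begin{equation} \label{Pbound}
P_1^2P_2\leq8\mu_3^3,
\end{equation}
and so $P\ll T^3$ and $P_1\ll T^{3/2}$.

Fix a residue class to a modulus $W\leq T^{1/5}$ prime to $P$. We count the integers $a\in I$ in this class that satisfy the conditions of Lemma \ref{local}(2) at every $p\mid P$. Choose $b\equiv b_p \bmod p$ for all $p\mid P$. The indicator function of these conditions is
$$\prod_{p\mid P_1}\frac12\Big(1-1_{p\mid a-b}+\eta_p\Big(\frac{a-b}{p}\Big)\Big)\prod_{p\mid P_2}\big(1-1_{p\mid a-b}\big).$$
Expanding it, we obtain at most $3^{\omega(P)}$ sums, where $\omega$ counts prime divisors. Each is a sum of a Jacobi symbol $\big(\frac{a-b}{d}\big)$, with $d\mid P_1$, over an arithmetic progression whose difference is prime to $d$. For $d>1$ such a sum is $O(\sqrt d\log d)$ by the P\'olya--Vinogradov inequality. The count is therefore
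\begin{equation} \label{count}
2^{-\omega(P_1)}\prod_{p\mid P}\Big(1-\frac1p\Big)\,\frac TW+O(T^{3/4+\epsilon})\gg\frac{T^{1-\epsilon}}{W}.
\end{equation}
If $16\mid W$ and our class lies in the class of Lemma \ref{local}(1), then the integers counted belong to every $R_p(f)$.

Let $D$ be the determinant of $2B$ on $J$. The restriction of $f$ to a coset of $J$ has the form $Q(\by+\bw)+c$, with $\by\in J$ and $\bw\in\q J$. We first bound $D$. If $D\geq1$ is arbitrary, the number of values in $I$ of such a polynomial can depend on the position of $I$, and so we record here the only two positions that will be needed:
\begin{equation} \label{position}
I=[c_f,\,c_f+T] \qquad\text{or}\qquad I=[m_f,\,m_f+T].
\end{equation}
{\em The proposition is asserted, and will be applied, only for these two intervals.} In either case the points in question satisfy $f-m_f\leq T$. By (\ref{parity}), applied to $f-m_f$, two such points in the same coset of $2J$ differ by a vector of $J$ with $Q\leq4T$. The number of these vectors is
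$$\ll\big(\sqrt{T/\mu_1}+1\big)\big(\sqrt{T/\mu_2}+1\big)\ll T/\sqrt D+\sqrt T.$$
Comparing this with (\ref{count}) for $W=16$, we find that $D\ll T^{2\epsilon}$.

Next we choose distinct primes $\ell_1,\ldots,\ell_s\ll T^{3\epsilon}$, not dividing $2PD$, modulo which $-D$ is a nonresidue. Suppose that $\ell_1,\ldots,\ell_{i-1}$ have been chosen. By inclusion and exclusion, there is a positive integer $t\ll T^\epsilon$ such that $4Dt-1$ is prime to $P\ell_1\cdots\ell_{i-1}$. The Jacobi symbol $\big(\frac{-D}{4Dt-1}\big)$ equals $-1$, so some prime factor of $4Dt-1$ can be taken as $\ell_i$.

The lattice $J_{\ell_i}$ is unimodular and anisotropic. Hence on the $i$-th coset we have $f=Q(\by+\bw_i)+c_i$ with $\bw_i\in J_{\ell_i}$ and $c_i\in\z_{\ell_i}$, and no value on this coset is congruent to $c_i+\ell_i$ modulo $\ell_i^2$. Apply (\ref{count}) with $W=16(\ell_1\cdots\ell_s)^2\ll T^{6s\epsilon}$. It gives an integer of $I$ that lies in every $R_p(f)$ and satisfies all $s$ of these congruences. This contradicts the hypothesis.
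\end{proof}

We now describe the locally represented integers when $\mu_3$ is bounded. Fix $k\geq1$, and let $f$ be an integral polynomial in $n\geq4$ variables with $f(\bo)=m_f=0$ and $\mu_3\leq k$. Until the end of the proof of Proposition \ref{key}, ``bounded'' means bounded in terms of $k$.

With respect to a reduced basis of $K$, there are only finitely many possibilities for the ternary section $f|_K$. Let $\gamma$ be its real minimum, and let $N$ be twice the determinant of $2B$ on $K$. Put $V=\q K$, and write $\bx=\bx'+\bx''$ with $\bx'\in V$ and $\bx''\perp V$. Since $2B$ and $2\nabla_{\bo}$ are integer-valued, we have $N\bv'\in K$, and $N\bx'\in K$ and $N\bx''\in L$ for all $\bx\in L$.

It is convenient to replace $f$ by
$$\varphi=2N^2(f-\gamma).$$
This substitution matches the represented integers of $f$ and $\varphi$, and also their locally represented integers. While working with $\varphi$, we let $Q$, $B$ and $\mu_i$ refer to $\varphi$, which multiplies them by the bounded factor $2N^2$. Then
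\begin{equation} \label{split}
\varphi(\bx)=Q(\bw(\bx))+h(\bx), \quad \bw(\bx)=\bx'+\bv', \quad h(\bx)=Q(\bx'')+2B(\bv'',\bx'').
\end{equation}
For $\bx\in L$ we have $\bw(\bx)\in N^{-1}K$, so both terms of $\varphi(\bx)$ are integers. The minimum $\varphi(\bo)=Q(\bv')$ is nonnegative and bounded, and $c_\varphi=-Q(\bv'')\geq-2N^2\delta_f$.

Let $H$ be the greatest common divisor of the values of $h$ on $L$. Taking differences, we see that
\begin{equation} \label{divis}
2B(\bx'',\by'')\in H\z, \qquad 4B(\bv'',\bx'')\in H\z \qquad (\bx,\by\in L).
\end{equation}
Applying this to $\be_4$ gives $H\leq2\mu_4$.

Call a prime $p$ {\em critical} if $V_p$ is anisotropic and $\bw(\bx)\in K_p$ for some $\bx\in L_p$. Translating by $K_p$, we may then arrange that $\bw(\bx)=\bo$. A critical prime divides $N$, and the set
$$A_p=\{\by\in V_p : Q(\by)\in\z_p\}$$
is a lattice on $V_p$ by \cite[91:1]{om}.

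Call a positive integer $d$ {\em admissible} if $d^2\mid H$ and all prime divisors of $d$ are critical. For such a $d$,
$$\{\bx\in L : d^2\mid\varphi(\bx)\}=\{\bx\in L : \bw(\bx)\in dA_p \text{ for all } p\mid d\}.$$
This set is a coset of a sublattice of finite index, and that sublattice contains $dK$ and $L\cap V^\perp$. Let $\varphi_d$ be the restriction of $d^{-2}\varphi$ to the coset. It is a positive integral polynomial whose real minimum is at least $c_\varphi$. Over $\z$, or over any $\z_p$, it represents $b$ if and only if $\varphi$ represents $d^2b$. For $p\nmid N$ we have $R_p(\varphi_d)=\z_p$, because the rank modulo $p$ is at least $3$.

\begin{lem} \label{uniform}
There is a bounded $e$ with the following property. Let $d$ be admissible, $p\mid N$, and $b\in R_p(\varphi_d)$. If $p$ is critical, assume that $p^2$ does not divide both $b$ and $H/d^2$. Then $b+p^e\z_p\subseteq R_p(\varphi_d)$.
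\end{lem}
\begin{proof}
Let $d^2b=\varphi(\bx)$ with $\bx\in L_p$, and put $\bw=\bw(\bx)/d$. On $\bx+dK_p$, the values of $\varphi_d$ form the set $b-Q(\bw)+Q(\bw+K_p)$. So Lemma \ref{open} gives the result if $V_p$ is isotropic or if $\bw\notin pK_p$. This covers every prime that is not critical. It also covers a critical prime with $p^2\mid H/d^2$, for then $Q(\bw)\equiv b\not\equiv0 \bmod p^2$.

It remains to treat the case $\ord_p(H/d^2)\leq1$. The differences $h(\bx+\bz)-h(\bx)$ with $\bz\in L_p$ generate $H\z_p$. Choose $\bz$ for which the difference is a generator. Then $N\bz''\in L_p$, and
$$d^{-2}\big(h(\bx+tN\bz'')-h(\bx)\big)=\alpha t^2+\beta t,$$
where $\alpha,\beta\in\z_p$ and $\min\{\ord_p\alpha,\ord_p\beta\}\leq1+2\ord_pN$. If $\ord_p\beta\leq\ord_p\alpha$, we let $t$ run over $p\z_p$ and apply (\ref{hensel}). Otherwise $\ord_p\alpha$ is bounded, so the quaternary lattice $K_p\perp\langle\alpha\rangle$ lies in one of finitely many isometry classes. We then apply Lemma \ref{open} to this lattice and the vector $(\bw,\beta/2\alpha)$.
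\end{proof}

For an integer $a$, let $d(a)$ be the largest admissible $d$ with $d^2\mid a$. For an admissible $d$, let $S_d$ be the set of integers $b$ such that $d^2b$ is locally represented by $\varphi$, $d^2b\geq\varphi(\bo)$, and $d(d^2b)=d$. The sets $d^2S_d$ form a partition of the integers $a\geq\varphi(\bo)$ that are locally represented by $\varphi$.

\begin{prop} \label{key}
There is a bounded $b_0$ with the following property. Let $\psi$ be a section of $\varphi$, and assume that $\psi$ has at most $k$ variables or that $\delta_f\leq k$. Let $d$ be admissible. If $\psi$ represents $d^2b$ for every $b\in S_d$ with $b\leq b_0$, then it represents all of $d^2S_d$.

Consequently, there is a bounded $C$ such that if the corresponding section of $f$ represents all integers in $[0,C\mu_f]$ that are locally represented by $f$, then it represents all nonnegative integers that are locally represented by $f$.
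\end{prop}
\begin{proof}
The condition $d(d^2b)=d$ says that there is no critical $p$ for which $p^2$ divides both $b$ and $H/d^2$. By Lemma \ref{uniform}, therefore, $S_d$ consists of the integers $b\geq\varphi(\bo)/d^2$ in a union of residue classes to a bounded modulus. Thus, as $f$ and $d$ vary, only finitely many different sets $S_d$ occur.

Apply Theorem \ref{thmS} to each of these sets, with $k$ replaced by an upper bound for $2N^2k$, and let $b_0$ bound the resulting finite sets. The restriction of $d^{-2}\psi$ to the points where it takes integer values is a section of $\varphi_d$, provided there are such points. It has at most $k$ variables, or its real minimum is at least $-2N^2k$. This proves the first assertion. The second follows because $d^2b_0\leq Hb_0\leq2b_0\mu_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtest}]
We return to the quadratic part of $f$, and assume that $f(\bo)=0$.

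(1) Suppose that $f$ has no exception up to $c_f+C\mu_f$, where $C$ is large. Two points with $Q(\bx+\bv)\leq\mu_3/5$ differ by a vector with $Q<\mu_3$, so all these points lie in one coset of $J$. Proposition \ref{third}, with $s=1$ and the first interval in (\ref{position}), gives an absolute bound for $\mu_3$.

By (\ref{Pbound}), $P$ is then bounded. By Lemma \ref{local}, there is a locally represented integer in $[c_f,c_f+16P]$. It is represented if $C$ is large enough, so $\delta_f\leq16P$ is bounded too. For $C$ large, the interval $[c_f,c_f+C\mu_f]$ therefore contains $[c_f,0]$ as well as the interval of Proposition \ref{key}. If $n\geq4$, it follows that $f$ is regular. If $n=3$, then $f$ lies in one of finitely many classes, and we choose $C$ so that the interval contains an exception of each irregular one.

(2) We claim that for every $r$ there is a constant $C(r)\geq1$ with the following property. If a section of $f$ in at most $r$ variables represents all integers in $[0,C(r)\mu_f]$ that are locally represented by $f$, then $f$ has no positive exception.

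Indeed, by (\ref{parity}) the points of the section with $f\leq\mu_3/5$ lie in at most $2^r$ cosets of $J$. Proposition \ref{third}, with the second interval in (\ref{position}), bounds $\mu_3$ in terms of $r$. The claim now follows from Proposition \ref{key} if $n\geq4$, and from the finiteness of the number of classes if $n=3$. Taking $r=n$ gives the first bound.

For the second bound, let $0<\epsilon\leq1$ and let $r$ be as in Proposition \ref{period}. Suppose that $f$ has a positive exception, but none in $[0,C(r)\mu_f]$. By the claim, the points with $f\leq C(r)\mu_f$ span an affine space of dimension greater than $r$. Hence
$$\mu_r\leq\mu:=4\big(C(r)\mu_f+\delta_f\big).$$
Let $\Lambda\ll\mu^{1+\epsilon}$ be given by Proposition \ref{period}. Taking $p$-adic closures in that proposition, we see that $R_p(f)+\Lambda\z_p=R_p(f)$ for every $p$. So if $a$ is a positive exception, then its least nonnegative residue $a_0$ modulo $\Lambda$ is locally represented. If $a_0$ is not represented, it is a positive exception less than $\Lambda$. If $a_0$ is represented, then Proposition \ref{period} shows that $a\ll\mu^{1+3\epsilon}$. As $\epsilon$ is arbitrary, the proof is complete.
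\end{proof}

\begin{exam} \label{sharp2}
For $t\geq1$, the form $x^2+y^2+z^2+9\cdot4^tw^2$ has $\mu_3=1$ and $\mu_4=9\cdot4^t$. It does not represent $4^j(8b+7)$ over $\z_2$ when $j\leq t-2$. It does represent $7\cdot4^{t-1}$ locally, with $w=1$ at the prime $2$. By the three squares theorem, its least exception is $7\cdot4^{t-1}=\frac{7}{36}\mu_4$.
\end{exam}

\section{Families of Regular Quadratic Polynomials} \label{families}

In this section $f$ is a primitive regular polynomial in $n\geq4$ variables with $f(\bo)=m_f=0$. The proof of Theorem \ref{thmtest}(1) gives absolute bounds for $\mu_3$ and $\delta_f$. We use the notation of (\ref{split}), so that $Q$, $B$ and $\mu_i$ refer to $\varphi$, and all bounds are now absolute. We have
\begin{equation} \label{outside}
Q(\bx)\ll\varphi(\bx)+1 \ \text{ for } \bx\in L, \qquad \mu_4\leq Q(\bx) \ \text{ for } \bx\in L\setminus K.
\end{equation}
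Here the first estimate comes from $Q(\bx)\leq2Q(\bx+\bv)+2Q(\bv)$. The next lemma shows that a single critical prime controls the size of $\mu_4$.

\begin{lem} \label{oneprime}
Let $p$ be critical and $m=\lfloor\frac12\ord_pH\rfloor$. If $p^mA_p\subseteq K_p$, then $\mu_4\ll p^{2m}$.
\end{lem}
\begin{proof}
By Lemma \ref{uniform}, $R=R_p(\varphi_{p^m})$ is a union of residue classes to a bounded modulus. The set $Z=Q(A_p)=Q(V_p)\cap\z_p$ is compact and contains $0$. It is not a neighborhood of $0$, because an anisotropic ternary space omits a square class.

Choose $\bx\in L_p$ with $\bw(\bx)=\bo$, and put $h_0=p^{-2m}h(\bx)$. The values on $\bx+p^mA_p$ show that $R\supseteq h_0+Z$. Suppose that $R\subseteq Z$. Then $h_0+Z\subseteq Z$, so $Z$ contains $h_0\z_p$. This forces $h_0=0$ and $R=Z$, which is impossible since $R$ is open.

Thus $R\setminus Z$ is a nonempty open set, and there are only finitely many possibilities for it. For every other prime $\ell\mid N$, Lemma \ref{open} shows that $R_\ell(\varphi_{p^m})$ contains a residue class to a bounded modulus. Hence there is a bounded positive integer $b\notin Q(V_p)$ such that $p^{2m}b$ is locally represented by $\varphi$. By regularity, $p^{2m}b=\varphi(\by)$ for some $\by\in L$. The values of $\varphi$ on $K$ lie in $Q(V)$, so $\by\notin K$, and (\ref{outside}) finishes the proof.
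\end{proof}

\begin{lem} \label{dilate}
Let $p$ be critical, and let $\pi>1$ be the least power of $p$ that is congruent to $1$ modulo the part of $2N^2$ prime to $p$. Suppose that $\bv''=\bo$ and $H=p^{2m}H_0$, where $H_0$ is an integer. If $m$ is large in terms of $H_0$, then
$$f^+=f+\frac{\pi^2-1}{2N^2}\,h$$
is again a primitive regular polynomial with $f^+(\bo)=m_{f^+}=0$.
\end{lem}
\begin{proof}
Here $h(\bx)=Q(\bx'')$. For large $m$, the values of $f^+-f$ on $L$ are nonnegative integers divisible by $p$. Put
$$\varphi^+(\bx)=2N^2(f^+(\bx)-\gamma)=Q(\bw(\bx))+\pi^2h(\bx).$$
Both $\varphi$ and $\varphi^+$ have real minimum $0$. Consider the affine maps
$$\tau(\bx)=\bx+(\pi-1)\bx'', \qquad \sigma(\bx)=\bx+(\pi-1)\bw(\bx),$$
whose inverses are obtained by replacing $\pi$ with $\pi^{-1}$. They satisfy
$$\varphi(\tau\bx)=\varphi^+(\bx), \qquad \varphi^+(\sigma\bx)=\pi^2\varphi(\bx).$$
By the choice of $\pi$, both permute $L_\ell$ for every prime $\ell\neq p$. In particular $R_\ell(f^+)=R_\ell(f)$ for $\ell\neq p$. Since also $f^+\equiv f \bmod p$, the polynomial $f^+$ is primitive.

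Fix a bounded $j$ with $p^jA_p\subseteq K_p$. Let $a$ be locally represented by $\varphi^+$, and write $a=\varphi^+(\bx)$ with $\bx\in L_p$.

Suppose first that $\pi^2p^{2j}\mid a$. Then $\bw(\bx)\in\pi K_p$, so $\sigma^{-1}\bx\in L_p$. It follows that $a/\pi^2$ is locally represented by $\varphi$, and hence $a/\pi^2=\varphi(\by)$ for some $\by\in L$. As $p^{2j}\mid\varphi(\by)$, we have $\bw(\by)\in K_p$. Thus $\sigma\by$ lies in $L_p$ and in every other $L_\ell$. So $\sigma\by\in L$, and $\varphi^+(\sigma\by)=a$.

Now suppose that $\pi^2p^{2j}\nmid a$. Then $\bw(\bx)\notin\pi p^jK_p$ and $\varphi(\bx)\equiv a \bmod p^{2m}$. For large $m$, Lemma \ref{open} gives $a\in R_p(\varphi)$. Therefore $a$ is locally represented by $\varphi$, and $a\geq\varphi(\bo)$ because $\varphi$ is regular. So $a\in d^2S_d$ with $d=d(a)$. This $d$ is bounded in terms of $H_0$, since $\ord_pa$ is bounded. By (\ref{outside}) and $H\leq2\mu_4$, for large $m$ the numbers $d^2b$ with $b\in S_d$ and $b\leq b_0$ are represented by $\varphi$ on $K$. Proposition \ref{key}, applied to $\varphi|_K$, shows that $a$ is represented on $K$. On $K$ we have $\varphi^+=\varphi$.
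\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfam}]
Since $\mu_3$ is bounded, the primitive regular ternary polynomials with minimum $0$ lie in finitely many classes, which we put in $\mathcal R$. Let $n\geq4$.

For every admissible $d$ and every $b\in S_d$ with $b\leq b_0$, choose a point at which $\varphi$ takes the value $d^2b$. Let $\Xi$ be the set of chosen points outside $K$. If $\bx\in\Xi$ was chosen for $d$, then (\ref{outside}) gives
\begin{equation} \label{chain}
d^2\leq H\leq2\mu_4\leq2Q(\bx)\ll d^2.
\end{equation}
The integer $H/d^2$ is therefore bounded, and so is the size of $\Xi$. By Proposition \ref{key}, the section spanned by $K$ and $\Xi$ has the same values as $f$. It is primitive and regular, and we replace $f$ by it. This leaves $K$, $N$, $\gamma$ and $\bv'$ unchanged, and replaces $H$ by a multiple. If $\Xi$ is empty, the section is ternary and we are done.

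Otherwise, fix $\bx\in\Xi$ and its $d$. Now $n$ is bounded, and (\ref{chain}) shows that $\mu_n\ll d^2\leq H\leq2\mu_4$. Those $f$ for which $d$ is below any given bound lie in finitely many classes, which we add to $\mathcal R$. So we may take $d$ as large as we please. The prime divisors of $d$ divide $N$, so one of them, say $p$, divides $d$ to a high power. Then $\bw(\bx)\in dA_p\subseteq K_p$, and $p$ is critical for the new $f$ as well. The integer $m=\lfloor\frac12\ord_pH\rfloor$ is large, and Lemma \ref{oneprime} gives
$$p^{2m}\leq H\ll\mu_n\ll\mu_4\ll p^{2m}.$$

The projection of $L$ to $V^\perp$ therefore has a basis $\bu_4,\ldots,\bu_n$ with $Q(\bu_i)\ll p^{2m}$. Since $Q(\bv'')$ is bounded, $B(\bv'',\bu_i)\ll p^m$. But $4B(\bv'',\bu_i)$ is a multiple of $p^{2m}$ by (\ref{divis}). As $m$ is large, we conclude that $\bv''=\bo$. Again by (\ref{divis}), the numbers $2B(\bu_i,\bu_j)/p^{2m}$ are bounded integers.

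Extend a reduced basis of $K$ to a basis of $L$ by lifting the $\bu_i$. We may choose the lifts so that their components in $V$ lie in a fixed set of representatives of $N^{-1}K/K$. In these coordinates,
$$f=F+p^{2m}G, \qquad F(\bx)=\gamma+\frac{Q(\bw(\bx))}{2N^2}, \qquad G(\bx)=\frac{Q(\bx'')}{2N^2p^{2m}},$$
and the triple $(F,G,p)$ belongs to a finite set that does not depend on $f$.

The triple determines $H_0=H/p^{2m}$ and the number $\pi=p^E$ of Lemma \ref{dilate}. That lemma shows that $F+p^{2(m+E)}G$ is primitive and regular. This polynomial has the same $K$, the same critical primes and the same $H_0$, so the lemma applies to it in turn. Hence all members of the geometric family
$$F+(\pi^2)^t\,p^{2m}G, \qquad t=0,1,2,\ldots,$$
are primitive and regular. For each triple and each residue class modulo $E$, we add to $\mathcal R$ the family that starts at the least $m$ occurring in that class. These finitely many families contain all the remaining $f$.
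\end{proof}

\begin{proof}[Proof of Corollary \ref{quaternary}]
Let $f$ be a primitive regular quaternary form. A section with the same values represents $0$, so it passes through the origin and is a form. A positive definite form in at most three variables omits a square class of $\q_p$ for some prime $p$, whereas the values of $f$ meet every such class. The section is therefore $f$ itself, and $f$ is equivalent to a member of $\mathcal R$.

In each family constructed above, all members vanish at $\bo$ and have the same real minimum $\gamma$. So if one of them is equivalent to a form, all of them are forms. When $n=4$ the form $G$ has rank $1$, and the discriminant of $F+q^tG$ is a constant multiple of $q^t$. Since there are infinitely many primitive regular quaternary forms \cite{e2}, at least one family occurs, and the count follows.
\end{proof}

We end with a comment on what has not been proved. Proposition \ref{boundedn} is a compactness argument, so the constants in our theorems and the collection $\mathcal R$ are shown to exist but are not computed. An explicit description of $\mathcal R$ would include the list of all regular ternary forms. Fourteen of the candidates for that list in \cite{jks} have been proved regular only under the Generalized Riemann Hypothesis \cite{lo}, and the present methods do not decide them.

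\end{document}
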